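# HILBERT-KUNZ MULTIPLICITY OF LOCAL RINGS AND REES ALGEBRAS IN LARGE DIMENSION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that the factor $d!$ in the classical inequality $e(I)\le d!\,e_{HK}(I)$ can be replaced by $5\,(3d\log(24\,e_{HK}(I)))^{d/2}$. It follows that the Rees algebra of the maximal ideal of any $d$-dimensional local ring has Hilbert-Kunz multiplicity at least $\sqrt d/9$. We also obtain the bound $e_{HK}(A)>5/4$, independent of the dimension, the characteristic and the multiplicity, when the tangent cone of $A$ is Gorenstein with non-negative $a$-invariant.

## INTRODUCTION

In what follows, $(A,\mathfrak m,k)$ is a Noetherian local ring of characteristic $p>0$ and dimension $d\ge1$, and $q$ runs over the powers of $p$. We write $R(\mathfrak m)=\bigoplus_{n\ge0}\mathfrak m^n$ for the Rees algebra and $G(\mathfrak m)$ for the associated graded ring. Logarithms are natural.

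The Hilbert-Kunz multiplicity $e_{HK}$ goes back to Kunz [11] and Monsky [13]. Watanabe and Yoshida [16] proved that an unmixed local ring with $e_{HK}(A)=1$ is regular. Since then a basic problem has been to decide what a small value of $e_{HK}(A)$ says about $A$. Eto and Yoshida [5] studied the range of $e_{HK}$ for Rees algebras. The following estimates are known.

**Fact.** *Let $I$ be an $\mathfrak m$-primary ideal.*

(1) $e_{HK}(I)\le e(I)\le d!\,e_{HK}(I)$.

(2) ([5]) $e_{HK}(A)\le e_{HK}(R(\mathfrak m))\le c(d)\,e(A)$, *where* $c(d)=d\left(\frac12+\frac1{(d+1)!}\right)$ *is the value for a regular ring.*

(3) ([1], [2]) *If $A$ is unmixed, $d\geq 2$ and $e_{HK}(A)<1+\max\{1/d!,\,1/e(A)\}$, then $A$ is F-rational.*

Each of these has been refined or complemented. Hanes [8] improved (1) by a factor that depends on the number of generators of $I$ and tends to one as this number grows. Luo and Polstra [12] proved $e(A)\le d!/s(A)^{d-1}$ for strongly F-regular rings, where $s(A)$ is the F-signature. The lower bound $e(A)\le e_{HK}(R(\mathfrak m))$ proposed in [5] was shown there to fail for $d\ge3$. Celikbas, Dao, Huneke and Zhang [4] sharpened (3) for Gorenstein rings, and for $d=3$ the threshold in (3) can be taken to be $2$ by [17].

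In large dimension these results say little. We therefore ask the following.

**Question.**

(1) *Can $e(I)$ be as large as $d!$ while $e_{HK}(I)$ stays bounded?*

(2) *Does $e_{HK}(R(\mathfrak m))$ tend to infinity with $d$, uniformly in $A$?*

(3) *Is there an absolute constant $C>1$ such that every unmixed ring with $e_{HK}(A)<C$ is F-rational?*

Our first two theorems answer (1) and (2), with no hypothesis on the ring.

**Theorem 1.** *For every $\mathfrak m$-primary ideal $I$ we have*
$$e(I)\le 5\,e_{HK}(I)\,\bigl(3d\log(24\,e_{HK}(I))\bigr)^{d/2}.$$

Thus, for bounded $e_{HK}(I)$, the factor $d!$ is replaced by essentially its square root. The inequality improves on Fact (1) whenever $\log(24\,e_{HK}(I))\le d/23$.

**Theorem 2.** *We have $e_{HK}(R(\mathfrak m))\ge\sqrt d/9$. If $d\ge30$, then more precisely*
$$e_{HK}(R(\mathfrak m))\ge\frac{\sqrt d}{5}\cdot\frac{e_{HK}(A)}{\sqrt{\log(24\,e_{HK}(A))}}.$$

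The third theorem is a partial answer to (3).

**Theorem 3.** *Let $d\ge3$, and suppose that one of the following holds.*

(1) *$G(\mathfrak m)$ is Gorenstein with $a$-invariant $a$.*

(2) *$A$ is the local ring at the vertex of the cone over a normal projective variety $X\subseteq\mathbb P^N_k$ with $\omega_X\cong\mathcal O_X(a)$, where $k$ is algebraically closed.*

*Then*
$$e_{HK}(A)>\frac54+\frac{\min\{a,0\}}{\sqrt d}.$$

In particular, $e_{HK}(A)>5/4$ for every projective embedding of a Calabi-Yau or abelian variety of dimension at least two, and for every canonical embedding in these dimensions. No bound on the degree or the codimension is needed. We do not settle Question (3) in general, and we do not know whether the order $\sqrt d$ in Theorem 2 is optimal.

Section 1 collects the facts that we use. In Section 2 we bound $e_{HK}(I)$ from below by separating the Frobenius neighbourhoods of several arcs, and deduce Theorem 1. Sections 3 and 4 contain the proofs of Theorems 2 and 3. Section 5 gives examples and open questions.

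## 1. PRELIMINARIES

We denote length by $l$, the ideal generated by the $q$-th powers of the elements of $I$ by $I^{[q]}$, and the integral and tight closures of $I$ by $\overline I$ and $I^*$. A power of an ideal with non-positive exponent is the unit ideal.

**1.1. Multiplicities.** By definition $e_{HK}(I)=\lim l(A/I^{[q]})/q^d$. This number is at least one. If $J\subseteq I\subseteq J^*$, then $e_{HK}(I)=e_{HK}(J)$ by [9, Theorem 8.17]. If $A\subseteq B$ is a finite birational extension of local domains with the same residue field, then $e_{HK}(I)=e_{HK}(IB)$ by [16, Theorem 2.7].

There is a flat local extension $A\to A'$ such that $A'$ is complete, $\mathfrak mA'$ is its maximal ideal, and its residue field is algebraically closed. Such an extension preserves lengths. Moreover,

$$e(I)=\sum_{\mathfrak p} l(A_{\mathfrak p})\,e(I,A/\mathfrak p),\qquad e_{HK}(I)=\sum_{\mathfrak p} l(A_{\mathfrak p})\,e_{HK}(I,A/\mathfrak p),\tag{1.1.1}$$

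where $\mathfrak p$ runs over the primes with $\dim A/\mathfrak p=d$.

**1.2. Rees valuations.** Suppose that $A$ is a complete local domain and $I$ is $\mathfrak m$-primary. The *Rees valuations* of $I$ are the orders of vanishing $v$ along the components of the exceptional divisor of the normalized blow-up of $I$. An element $f$ belongs to $\overline{I^n}$ if and only if $v(f)\ge n\,v(I)$ for all these $v$. There is also an integer $c$ with $\overline{I^n}\subseteq I^{n-c}$ for all $n$. Hence $l(A/\overline{I^n})\sim e(I)n^d/d!$. See [10, Chapters 9 and 10].

**1.3. Monomials in a cube.** Let $X_d$ be the sum of $d$ independent random variables, each uniform on $[-\frac12,\frac12]$. For every real $\theta$,

$$\lim_{q\to\infty}q^{-d}\,\#\Bigl\{u\in\{0,\dots,q-1\}^d : \sum u_i<\theta q\Bigr\}=\Pr\Bigl(X_d<\theta-\frac d2\Bigr).\tag{1.3.1}$$

For $\lambda\ge0$ we put
$$\psi(\lambda)=\Pr(|X_d|\ge\lambda/2).$$
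This is a continuous function of $\lambda$.

**Lemma 1.4.**

(1) $\psi(\lambda)\le2\exp(-3\lambda^2/2d)$ *for all* $\lambda\ge0$.

(2) $\Pr(|X_d|\ge x)\le d/(27x^2)$ *for* $x\ge\sqrt d/3$.

(3) $\Pr(|X_d|<x)\ge2x/\sqrt d$ *for* $0\le x\le\sqrt d/3$.

*Proof.* The expectation of $\exp(yX_d)$ is $(\sinh(y/2)/(y/2))^d\le\exp(dy^2/24)$. Markov's inequality gives $\Pr(X_d\ge x)\le\exp(-6x^2/d)$ for $x\geq 0$, which is (1).

Gauss's inequality [15] concerns a unimodal variable $X$ with mode $0$ and second moment $\tau^2$. It says that $\Pr(|X|>x)$ is at most $4\tau^2/(9x^2)$ for $x\ge2\tau/\sqrt3$, and at most $1-x/(\sqrt3\,\tau)$ for $0\le x\le2\tau/\sqrt3$. Since $X_d$ is symmetric and unimodal with $\tau^2=d/12$, we get (2) and (3). □

## 2. PROOF OF THEOREM 1

Theorem 1 will be deduced from the following estimate.

**Theorem 2.1.** *Let $A$ be a complete local domain with algebraically closed residue field, and let $I$ be an $\mathfrak m$-primary ideal. For every integer $r\ge1$ and every real $\alpha>0$,*
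$$e_{HK}(I)\ge1+r(1-\alpha)-\frac{r(r+1)}2\,\psi\Bigl(\alpha\,(e(I)/r)^{1/d}\Bigr).$$

The Frobenius neighbourhood of one arc through the closed point contributes $1$ to $e_{HK}(I)$. This is the mechanism behind Kunz's semicontinuity theorem [11]. We take $r+1$ arcs and bound the overlap of their contributions. To do so we use functions that have small order on one arc and annihilate most of the Frobenius neighbourhoods of the preceding ones. Separation of Frobenius neighbourhoods at a point of a projective variety was studied by Mustață and Schwede [14].

The first lemma is the degree count that Buchweitz and Chen [3] used for hypersurfaces.

**Lemma 2.2.** *Let $(O,\mathfrak n)$ be a $d$-dimensional regular local ring of characteristic $p$. Let $g_q\in\mathfrak n^{m_q}$, where $m_q/q\to\lambda$. Then*
$$\limsup_{q\to\infty}\ q^{-d}\,l\bigl(g_q\cdot(O/\mathfrak n^{[q]})\bigr)\le\psi(\lambda).$$

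*Proof.* Put $C=O/\mathfrak n^{[q]}$. If $\lambda>d$, then $g_qC=0$ for large $q$. Otherwise let $j=\lfloor q(d-\lambda)/2\rfloor$. Since $g_q\mathfrak n^jC\subseteq\mathfrak n^{j+m_q}C$, we have
$$l(g_qC)\le l(C/\mathfrak n^jC)+l(\mathfrak n^{j+m_q}C).$$
By (1.3.1), the two terms divided by $q^d$ tend to $\Pr(X_d<-\lambda/2)$ and $\Pr(X_d\ge\lambda/2)$. □

Until the end of the proof of Theorem 2.1 we keep its hypotheses and fix the following data.

- A coefficient field $k\subseteq A$, and the rings $V=k[[t]]\subseteq S=A[[t]]$.
- A positive common multiple $\mu$ of the integers $v(I)$, where $v$ runs over the Rees valuations of $I$.
- An element $z\in I$ with $v(z)=v(I)$ for all these $v$. It exists because $k$ is infinite.

By an *arc* we mean a local $V$-algebra homomorphism $\gamma:S\to V$ such that $\gamma(I)V=t^\mu V$ and $S_P$ is regular, where $P=\ker\gamma$. Since $S$ is a complete local domain of dimension $d+1$, the ring $S_P$ has dimension $d$. Its residue field is $k((t))$. For $g\in S$ we write $g(0)\in A$ for the constant term.

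**Lemma 2.3.** *Let $\gamma_0,\dots,\gamma_{i-1}$ be arcs, where $i\ge0$. Let $g\in S$ satisfy $g(0)\notin\overline{I^n}$. Then there is an arc $\gamma$ such that*
$$\operatorname{ord}\gamma(g)<n\mu\qquad\text{and}\qquad\operatorname{ord}(\gamma(z)-\gamma_l(z))=\mu\quad\text{for all }l<i.$$

*Proof.* Write $g=\sum g_jt^j$, and choose a Rees valuation $v$ with $v(g_0)<n\,v(I)$. Let $E$ be the corresponding divisor on the normalized blow-up $Y$ of $I$. Put $b=\mu/v(I)$ and
$$w=\min\{b\,v(g_j)+j : g_j\ne0\}.$$
Then $w\le b\,v(g_0)<n\mu$. Choose also $0\ne h\in A$ such that $A[1/h]$ is regular. Since $A$ is excellent, $S[1/h]$ is regular too.

Let $x$ be a general closed point of $E$. Then $\widehat{\mathcal O}_{Y,x}=k[[s,y_1,\dots,y_m]]$, where $s$ is a local equation of $E$, and $I\mathcal O_{Y,x}=(z)$. Moreover, each $f$ among $z$, $h$ and the non-zero $g_j$ with $j\le w$ has the form $f=u_fs^{v(f)}$ with a unit $u_f$.

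For $c\in k^\times$, the substitution $s\mapsto ct^b$, $y_1,\dots,y_m\mapsto0$ defines a local $V$-algebra homomorphism $\gamma:S\to V$. We have $\gamma(I)V=t^\mu V$ and $\gamma(h)\ne0$, so $\gamma$ is an arc.

The coefficient of $t^w$ in $\gamma(g)$ is
$$\sum_{b\,v(g_j)+j=w}u_{g_j}(x)\,c^{v(g_j)}.$$
The exponents of $c$ in this sum are distinct, so it is a non-zero polynomial in $c$. The coefficient of $t^\mu$ in $\gamma(z)$ is $u_z(x)c^{v(I)}$, which is not constant in $c$. Hence all but finitely many $c$ have both required properties. □

**Lemma 2.4.** *Let $\gamma_0,\dots,\gamma_{i-1}$ be arcs with kernels $P_l$. Let $n,N$ be positive integers with*
$$l(A/\overline{I^n})>i\binom{N+d-1}{d}.$$
*Then there is $g\in S$ such that $g(0)\notin\overline{I^n}$ and $g\in P_l^NS_{P_l}$ for all $l<i$.*

*Proof.* Take a $k$-subspace $W\subseteq A$ that maps isomorphically onto $A/\overline{I^n}$, and consider the $V$-linear map
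$$W\otimes_kV\longrightarrow\bigoplus_{l<i}S_{P_l}/P_l^NS_{P_l}.$$
The source is free of rank $l(A/\overline{I^n})$. The target is a $k((t))$-vector space of dimension $i\binom{N+d-1}{d}$. So the kernel contains a non-zero element $g$. After dividing $g$ by a power of $t$, we may assume that $0\ne g(0)\in W$. □

*Proof of Theorem 2.1.* Fix a positive rational number $\rho<(e(I)/r)^{1/d}$. By 1.2 we can write $\rho=N/n$ with $l(A/\overline{I^n})>r\binom{N+d-1}d$.

Lemma 2.3, applied with $g=1$, gives an arc $\gamma_0$. Using Lemmas 2.4 and 2.3 alternately, we find arcs $\gamma_1,\dots,\gamma_r$ and elements $g_1,\dots,g_r\in S$ such that, with $P_l=\ker\gamma_l$,

$$g_i\in P_l^NS_{P_l},\qquad\operatorname{ord}\gamma_i(g_i)<n\mu,\qquad\operatorname{ord}(\gamma_i(z)-\gamma_l(z))=\mu\qquad(l<i).\tag{2.1.1}$$

In particular the primes $P_0,\dots,P_r$ are distinct. None of these choices depends on $q$.

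We shall use the following formula. Let $\mathfrak a\subseteq S$ be an ideal whose associated primes are among the $P_l$, and let $f$ lie in none of these associated primes. Then $S/\mathfrak a$ is zero or Cohen-Macaulay of dimension one, and so

$$l\bigl(S/(\mathfrak a+fS)\bigr)=\sum_{P_l\supseteq\mathfrak a}l\bigl((S/\mathfrak a)_{P_l}\bigr)\operatorname{ord}\gamma_l(f).\tag{2.1.2}$$

Now put
$$T_i=P_i^{[q]}S_{P_i}\cap S,\qquad J_i=\bigcap_{l<i}T_l,\qquad\mathfrak b=I^{[q]}S+t^{\mu q}S,$$
with $J_0=S$. Then $l((S/T_i)_{P_i})=q^d$ and $l(S/\mathfrak b)=\mu q\,l(A/I^{[q]})$.

For $f\in I$ we have $f-\gamma_i(f)\in P_i$. Therefore $f^q\equiv\gamma_i(f)^q$ modulo $T_i$, and $\gamma_i(f)^q\in t^{\mu q}V$. It follows that $\mathfrak b+T_i=t^{\mu q}S+T_i$. By (2.1.2), this ideal has colength $\mu q^{d+1}$.

Since $J_{i+1}\subseteq T_i$, the module $(J_i+\mathfrak b)/(J_{i+1}+\mathfrak b)$ maps onto $(J_i+\mathfrak b+T_i)/(\mathfrak b+T_i)$. Adding up lengths, we obtain

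$$\mu q\,l(A/I^{[q]})\ge\sum_{i=0}^r\Bigl(\mu q^{d+1}-l\bigl(S/(J_i+T_i)\bigr)\Bigr).\tag{2.1.3}$$

Note that $J_0+T_0=S$.

**Claim.** *For $1\le i\le r$ we have $l(S/(J_i+T_i))\le\bigl(\alpha+i\,\psi(\alpha\rho)+o(1)\bigr)\mu q^{d+1}$.*

Put $\nu=\lfloor\alpha q/n\rfloor$, $g=g_i^\nu$ and $K=J_i:g$. Since $gK\subseteq J_i$,
$$l\bigl(S/(J_i+T_i)\bigr)\le l\bigl(S/(gK+T_i)\bigr)\le l\bigl(S/(gS+T_i)\bigr)+l\bigl(S/(K+T_i)\bigr).$$
By (2.1.1) and (2.1.2), the first term on the right is at most $q^d\nu n\mu\le\alpha\mu q^{d+1}$.

For the second term, let $y=z-\gamma_i(z)\in P_i$. Then $y^q\in T_i$, and $\operatorname{ord}\gamma_l(y)=\mu$ for $l<i$. The module $S/K\cong g\cdot(S/J_i)$ has its associated primes among $P_0,\dots,P_{i-1}$. Thus (2.1.2) gives
$$l\bigl(S/(K+T_i)\bigr)\le l\bigl(S/(K+y^qS)\bigr)=\mu q\sum_{l<i}l\bigl(g\cdot(S_{P_l}/P_l^{[q]}S_{P_l})\bigr).$$
Here $g\in P_l^{\nu N}S_{P_l}$ and $\nu N/q\to\alpha\rho$. The claim now follows from Lemma 2.2.

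Divide (2.1.3) by $\mu q^{d+1}$ and let $q\to\infty$. The claim yields
$$e_{HK}(I)\ge1+\sum_{i=1}^r\bigl(1-\alpha-i\,\psi(\alpha\rho)\bigr).$$
Letting $\rho$ tend to $(e(I)/r)^{1/d}$ finishes the proof. □

*Proof of Theorem 1.* Put $M=e_{HK}(I)$ and $e=e(I)$. The factor $(3d\log(24M))^{d/2}$ increases with $M$. Hence, by 1.1 and (1.1.1), we may assume that $A$ is a complete local domain with algebraically closed residue field.

Apply Theorem 2.1 with $\alpha=1/2$ and $r=\lceil4M\rceil$, and put $\lambda=\frac12(e/r)^{1/d}$. Since $M\le r/4$, we get
$$\frac{r(r+1)}2\,\psi(\lambda)\ge1+\frac r2-M\ge\frac r4.$$
Since $M\ge1$, we have $r\le5M$ and $r+1\le6M$. Hence $\psi(\lambda)\ge1/(12M)$.

Lemma 1.4 (1) now gives $3\lambda^2/(2d)\le\log(24M)$, that is,
$$(e/r)^{2/d}\le\tfrac83\,d\log(24M).$$
Together with $r\le5M$, this proves the theorem. □

## 3. PROOF OF THEOREM 2

We first relate $e_{HK}(R(\mathfrak m))$ to the ratio $e(A)/e_{HK}(A)$.

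**Proposition 3.1.** *We have*
$$e_{HK}(R(\mathfrak m))\ge\frac d{d+1}\,e_{HK}(A)\left(\frac{d!\,e_{HK}(A)}{e(A)}\right)^{1/d}.$$

*Proof.* Put $M=e_{HK}(A)$, $e=e(A)$ and $\theta=(d!\,M/e)^{1/d}$. Let $\mathfrak M$ be the homogeneous maximal ideal of $R=R(\mathfrak m)$. The part of degree $j$ of $\mathfrak M^{[q]}$ is contained in $\mathfrak m^j\cap\mathfrak m^{[q]}$. Therefore
$$l(R/\mathfrak M^{[q]})\ge\sum_{j\ge0}l\left(\frac{\mathfrak m^j+\mathfrak m^{[q]}}{\mathfrak m^{[q]}}\right)\ge\sum_{0\le j\le\theta q}\bigl(l(A/\mathfrak m^{[q]})-l(A/\mathfrak m^j)\bigr).$$
Since $\dim R=d+1$, dividing by $q^{d+1}$ and passing to the limit gives
$$e_{HK}(R)\ge M\theta-\frac{e\,\theta^{d+1}}{(d+1)!}=\frac d{d+1}M\theta.\qquad\square$$

*Proof of Theorem 2.* For $d<30$ we have $\sqrt d/9<1$, and there is nothing to prove. Let $d\ge30$ and $M=e_{HK}(A)$. Proposition 3.1 and Theorem 1 give
$$e_{HK}(R(\mathfrak m))\ge\frac d{d+1}\left(\frac{d!}5\right)^{1/d}\frac M{\sqrt{3d\log(24M)}}.$$
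By Stirling's inequality and $2\pi d/25\ge\exp(2)$,
$$\left(\frac{d!}5\right)^{1/d}\ge\frac d{\exp(1)}\left(\frac{2\pi d}{25}\right)^{1/(2d)}\ge\frac d{\exp(1)}\left(1+\frac1d\right).$$
As $\sqrt3\exp(1)<5$, the second assertion follows. The first follows from it, because $M/\sqrt{\log(24M)}$ increases for $M\ge1$ and $5\sqrt{\log24}<9$. □

## 4. PROOF OF THEOREM 3

Theorem 2.1 is effective when the multiplicity is large. We complement it by an estimate that is effective when the multiplicity is small. Both cases of Theorem 3 will be instances of the following statement.

**Theorem 4.1.** *Let $A$ be a complete local domain of dimension $d\ge3$ with algebraically closed residue field. Let $I$ be an $\mathfrak m$-primary ideal, and let $Q$ be a parameter ideal that is a reduction of $I$. Suppose that there are an ideal $J$ with $Q\subseteq J\subseteq Q^*$ and an integer $\sigma\ge0$ such that*

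$$l(A/J)\le e(I)\qquad\text{and}\qquad l\bigl(A/(J+\overline{I^{\lceil\sigma/2\rceil}})\bigr)\le\frac{e(I)}2.\tag{4.1.1}$$

*Then*
$$e_{HK}(I)>\frac54+\frac{\min\{\sigma-d,0\}}{\sqrt d}.$$

The next lemma adapts the method of Watanabe and Yoshida [17], who estimated $e_{HK}$ by volumes of slices of the unit cube.

**Lemma 4.2.** *Under the hypotheses of Theorem 4.1, for every $\theta>0$ we have*
$$e_{HK}(I)\ge2\Pr\Bigl(X_d<\theta+\frac{\sigma-d}2\Bigr)-\frac{e(I)\,\theta^d}{d!}.$$

*Proof.* Put $M=e_{HK}(I)$, $e=e(I)$, $j=\lceil\sigma/2\rceil$ and $n_q=\lfloor(\theta+\sigma/2)q\rfloor$. We estimate
$$L_q=l\bigl(A/(J^{[q]}+\overline{I^{n_q}})\bigr)$$
from both sides.

Choose a composition series $J=J_0\subset J_1\subset\dots\subset J_N=A$ with $J_{N_1}=J+\overline{I^j}$. Write $J_i=J_{i-1}+f_iA$, with $f_i\in\overline{I^j}$ for $i\le N_1$. By (4.1.1), $N\le e$ and $N-N_1\le e/2$.

The module $(J_i^{[q]}+\overline{I^{n_q}})/(J_{i-1}^{[q]}+\overline{I^{n_q}})$ is generated by $f_i^q$ and is annihilated by $I^{[q]}$. For $i\le N_1$ it is also annihilated by $I^{n_q-jq}$, and $n_q-jq\le\theta q$. So, with $M_\theta=\min\{M,\ e\theta^d/d!\}$,

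$$\limsup_{q\to\infty}\frac{L_q}{q^d}\le(N-N_1)(M-M_\theta)+NM_\theta\le\frac e2(M+M_\theta).\tag{4.2.1}$$

For the lower bound, we have $l(J^{[q]}/Q^{[q]})=o(q^d)$ by 1.1. By 1.2 there is a constant $c$ with $\overline{I^{n_q}}=\overline{Q^{n_q}}\subseteq Q^{n_q-c}$.

Write $Q=(x_1,\dots,x_d)$. Put $D=k[[x_1,\dots,x_d]]$, with maximal ideal $\mathfrak n$, and $\mathfrak a_q=\mathfrak n^{[q]}+\mathfrak n^{n_q-c}$. The $D$-module $A$ is finite of rank $e$, so there is a $D$-linear map $A\to D^e$ whose cokernel has dimension less than $d$. Hence
$$L_q\ge l(A/\mathfrak a_qA)-o(q^d)\ge e\cdot l(D/\mathfrak a_q)-o(q^d).$$
By (1.3.1), $l(D/\mathfrak a_q)/q^d$ tends to $\Pr(X_d<\theta+(\sigma-d)/2)$. Comparison with (4.2.1) proves the lemma. □

*Proof of Theorem 4.1.* Condition (4.1.1) remains true when $\sigma$ is decreased, so we may assume $\sigma\le d$. Put $M=e_{HK}(I)$ and write $e(I)^{1/d}=\kappa\sqrt d$.

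*Case 1: $\kappa\ge1.54$.* Apply Theorem 2.1 with $r=1$ and $\alpha=\frac23\kappa^{-2/3}$. We have
$$\tfrac12\,\alpha\,e(I)^{1/d}=\kappa^{1/3}\sqrt d/3\ge\sqrt d/3.$$
So Lemma 1.4 (2) gives $\psi(\alpha\,e(I)^{1/d})\le\frac13\kappa^{-2/3}$, and therefore $M\ge2-\kappa^{-2/3}$. Since $1.54^2>(4/3)^3$, we conclude that $M>5/4$.

*Case 2: $\kappa<1.54$.* Put $\theta=\sqrt d/5$ and $x=\theta+(\sigma-d)/2$. If $x<0$, the asserted bound is less than one. So assume $x\ge0$. Since $x\le\sqrt d/3$, Lemma 1.4 (3) gives
$$2\Pr(X_d<x)\ge1+\frac{2x}{\sqrt d}=\frac75+\frac{\sigma-d}{\sqrt d}.$$
On the other hand, Stirling's inequality and $d\ge3$ give
$$\frac{e(I)\,\theta^d}{d!}<\frac{(0.308\,d)^d}{d!}\le\frac{0.84^d}{\sqrt{2\pi d}}<\frac3{20}.$$
The assertion follows from Lemma 4.2. □

*Proof of Theorem 3.* (1) By 1.1 we may assume that $A$ is complete and $k$ is algebraically closed. This does not affect the hypothesis on $G=G(\mathfrak m)$. The ring $A$ is Cohen-Macaulay. If it is not a domain, then $e_{HK}(A)\ge2$ by (1.1.1). So assume that it is a domain.

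Let $Q$ be a minimal reduction of $\mathfrak m$. The initial forms of its $d$ generators form a $G$-regular sequence of linear forms. Hence the associated graded ring of $A/Q$ is the quotient of $G$ by these forms. It is Artinian Gorenstein, of length $e(A)$ and socle degree $\sigma=d+a$.

Its Hilbert function is symmetric about $\sigma/2$, so
$$l\bigl(A/(Q+\mathfrak m^{\lceil\sigma/2\rceil})\bigr)\le e(A)/2.$$
Thus Theorem 4.1 applies with $I=\mathfrak m$ and $J=Q$.

(2) Let $B=\bigoplus_{j\ge0}H^0(X,\mathcal O_X(j))$. It is the normalization of the homogeneous coordinate ring of $X$. Let $I\subseteq B$ be the ideal generated by the coordinates. By 1.1 we have $e_{HK}(I)=e_{HK}(A)$.

Choose a linear system of parameters $x_1,\dots,x_d$ among the linear combinations of the coordinates. Put $Q=(x_1,\dots,x_d)B$ and $D=k[x_1,\dots,x_d]$. Then $Q$ is a reduction of $I$, and $B$ has rank $e=e(I)$ over $D$. Also $B_{\ge j}\subseteq\overline{I^j}$ for all $j$.

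Let $\eta=[1/(x_1\cdots x_d)]\in H^d_Q(B)$, and let $J$ be its annihilator. Local duality over $D$ shows that, for $b\in B$ and any $q$,

$$b\cdot[1/(x_1^q\cdots x_d^q)]=0\iff\varphi(b)\in(x_1^q,\dots,x_d^q)D\ \text{ for all }\varphi\in\operatorname{Hom}_D(B,D).\tag{4.3.1}$$

We first check that $Q\subseteq J\subseteq Q^*$. The first inclusion is clear. For the second, take an injective $D$-linear map $\Phi:B\to D^e$ and $0\ne h\in D$ with $hD^e\subseteq\Phi(B)$. Let $b\in J$. Applying Frobenius to $b\eta=0$ and using (4.3.1), we get $\Phi(b^q)\in(x_1^q,\dots,x_d^q)D^e$. Hence $hb^q\in Q^{[q]}$ for all $q$, and $b\in Q^*$.

Next, the canonical module of $B$ is $\bigoplus_jH^0(X,\omega_X(j))\cong B(a)$; see [7]. So $\operatorname{Hom}_D(B,D)$ is a free $B$-module on one generator $\varphi_0$, which lowers degrees by $\sigma=d+a$. Consider the $k$-bilinear form
$$(b,b')\longmapsto\varphi_0(bb')\bmod(x_1,\dots,x_d)$$
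on $B$. By (4.3.1) with $q=1$, its radical is $J$. Its rank is at most $e$, because every matrix $(\varphi_0(b_ib_j))$ has rank at most $e$ over the fraction field of $D$. So $l(B/J)\le e$.

The form pairs degree $i$ with degree $\sigma-i$. Hence the Hilbert function of $B/J$ is symmetric about $\sigma/2$, and $l(B/(J+B_{\ge\lceil\sigma/2\rceil}))\le e/2$. Therefore (4.1.1) holds in the completion of $B$ at its homogeneous maximal ideal, which is a normal domain. Theorem 4.1 completes the proof. □

**Corollary 4.3.** *Let $X$ be as in Theorem 3 (2), and suppose that $e_{HK}(A)\le5/4$. Then $\omega_X^{-1}$ is ample, and $-a>\bigl(\frac54-e_{HK}(A)\bigr)\sqrt d$.*

## 5. SOME EXAMPLES

The first example shows that the two exponents $1/2$ in Theorem 1 cannot be lowered independently.

**Example 5.1.** Let $A$ be the $d$-th Veronese subring of $k[[x_1,\dots,x_d]]$. By [16, Theorem 2.7],
$$e(A)=d^{d-1},\qquad e_{HK}(A)=\frac1d\binom{2d-1}{d}\le4^d.$$
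Hence an inequality of the form
$$e(I)\le C^d\,e_{HK}(I)\,d^{\beta d}\bigl(\log(24\,e_{HK}(I))\bigr)^{\beta'd},$$
with constants $C$ and $\beta,\beta'\ge0$, can hold in all dimensions only if $\beta+\beta'\ge1$. Theorem 1 has $\beta=\beta'=1/2$.

**Example 5.2.** Some dependence on $a$ is necessary in Theorem 3. The quadric $k[[x_0,\dots,x_d]]/(\sum x_i^2)$ has $a=1-d$. By Gessel and Monsky [6], its Hilbert-Kunz multiplicity tends to $1+m_d$ as $p\to\infty$, where $m_d$ is the coefficient of $x^d$ in $\sec x+\tan x$. The numbers $m_d$ tend to zero exponentially.

*Discussion 5.3.* Suppose that $G(\mathfrak m)$ is Gorenstein with $a\ge0$, and let $Q$ be a minimal reduction of $\mathfrak m$. The socle of $A/Q$ is represented by an element of $\mathfrak m^d$, so $A$ is not F-rational by the Briançon-Skoda theorem [9].

For such rings, the general estimate of [4] is $e_{HK}(A)\ge e(A)/(e(A)-\mu)$, where $\mu$ is the largest number of generators of a proper ideal of $A/Q$. This bound can tend to one as $d\to\infty$. For instance, it equals $1+1/d$ for a hypersurface of multiplicity $d+1$. Theorem 3 gives $5/4$ for all of these rings. Since $e_{HK}(A)\le e_{HK}(G(\mathfrak m))$ by [5, Corollary 2.2], the statement for $A$ is stronger than the one for its tangent cone.

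Our proof needs the symmetry of a Hilbert function to verify (4.1.1). For this reason it does not reach all rings that fail to be F-rational.

**Question 5.4.**

(1) *Is $e(I)$ at most exponential in $d$ when $e_{HK}(I)$ is bounded?*

(2) *The infimum of $e_{HK}(R(\mathfrak m))$ in dimension $d$ lies between $\sqrt d/9$ and $c(d)\sim d/2$. Does it grow linearly?*

(3) *Is every unmixed local ring with $e_{HK}(A)<2$ F-rational?*
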